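# The Achar–Henderson–Riche theorem by equivariant localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achar, Henderson and Riche proved that, for small representations, the geometric Satake equivalence identifies the zero weight space functor with the Springer functor, up to the sign character. We give a short proof of their theorem, for the same groups and the same coefficient rings. Both Weyl group actions are read off from one localized equivariant stalk. No reduction to Levi subgroups or to rank one is needed.

## 1. Introduction

### 1.1. The theorem

Let $G$ be a connected complex reductive group. Fix a maximal torus and a Borel subgroup $T\subset B$, and let $U$ be the unipotent radical of $B$. Write $\mathfrak g,\mathfrak t,\mathfrak b,\mathfrak n$ for the Lie algebras of $G,T,B,U$. Let $W$ be the Weyl group, $\varepsilon$ its sign character, and $\Lambda=X_*(T)$.

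Let $\Bbbk$ be a Noetherian commutative ring of finite global dimension. Sheaves have coefficients in $\Bbbk$, all sheaf functors are derived, and $\otimes$ of modules means $\otimes_\Bbbk$.

Let $\mathrm{Gr}=G(\mathbb C((t)))/G(\mathbb C[[t]])$, with $T$-fixed points $t^\lambda$ for $\lambda\in\Lambda$. Let $\mathcal P$ be the category of $G(\mathbb C[[t]])$-equivariant perverse sheaves on $\mathrm{Gr}$. The geometric Satake equivalence [MV] makes $F(M)=H^\bullet(\mathrm{Gr},M)$ a representation of the dual group $\check G$ over $\Bbbk$. We write $F_\lambda(M)$ for its weight spaces. The group $W$ acts on $F_0(M)$.

A coweight $\lambda$ is *small* if it lies in the coroot lattice and the convex hull of $W\lambda$ does not contain twice a coroot. The orbits of the points $t^\lambda$ with $\lambda$ small form a closed subvariety $\mathrm{Gr}^{\rm sm}$. Put
$$\mathcal M=\mathrm{Gr}^{\rm sm}\cap G(\mathbb C[t^{-1}])\,t^0 .$$
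This is a $G$-stable open neighbourhood of $t^0$ in $\mathrm{Gr}^{\rm sm}$, and it contains no other $t^\lambda$. By [AH, Theorem 1.1], applied to the simple factors of $G$, the rule $(1+xt^{-1}+\cdots)\,t^0\mapsto x$ defines a finite $G$-equivariant map $\pi:\mathcal M\to\mathcal N$ to the nilpotent cone. For $M\in\mathcal P$ supported on $\mathrm{Gr}^{\rm sm}$, we get a perverse sheaf
$$\Psi M=\pi_*(M|_{\mathcal M}).$$

Let $n=\dim G/B$, let $\mu:\widetilde{\mathcal N}=G\times^B\mathfrak n\to\mathcal N$ be the Springer resolution, and put $\mathrm{Spr}=\mu_*\Bbbk[2n]$. The map $\mu':\widetilde{\mathfrak g}=G\times^B\mathfrak b\to\mathfrak g$ is small, and it is a Galois $W$-cover over the regular semisimple locus. The deck transformations therefore act on $\mu'_*\Bbbk$. By restriction to $\mathcal N$ they give automorphisms $\sigma_w$ of $\mathrm{Spr}$. The group $W$ acts on $\operatorname{Hom}(\mathrm{Spr},P)$ by $wf=f\circ\sigma_w^{-1}$.

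**Theorem A** ([AHR, Theorem 1.1]). *For $M\in\mathcal P$ supported on $\mathrm{Gr}^{\rm sm}$ there is an isomorphism of $\Bbbk W$-modules*
$$\beta_M:\operatorname{Hom}(\mathrm{Spr},\Psi M)\xrightarrow{\ \sim\ }F_0(M)\otimes\varepsilon .$$
*It is natural in $M$, and it is canonical: it does not depend on the choice of $T\subset B$.*

### 1.2. Previous work

For $\Bbbk=\mathbb C$, Achar and Henderson [AH] proved this case by case, using Reeder's computations of zero weight spaces. For $\mathrm{GL}_n$ there is closely related work of Mautner [Ma].

The only proof of the full theorem that I know is the 73-page paper [AHR]. It identifies the two underlying $\Bbbk$-modules through cohomology with supports in $\mathfrak n$, and I keep that idea. The difficulty is $W$-equivariance, which [AHR] checks one simple reflection at a time. This requires Levi restriction functors on four categories, their compatibility with the four functors in the theorem, the 2-categorical coherence of these compatibilities, and a separate argument for $\mathrm{PGL}_2$.

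The tools used below also have a history.

- Ginzburg [Gi] applied equivariant localization to the Satake category.
- Yun and Zhu [YZ, §2] constructed, over $\mathbb Z$, the equivariant lifts and the equivariant product that appear in §3. What we need of these is proved here.
- Over $\mathbb C$, Ginzburg and Riche [GR] described the action of $N_G(T)$ on equivariant costalks, by reduction to rank one.
- Also over $\mathbb C$, Muthiah [Mu] conjectured that equivariant multiplicities of Mirković–Vilonen cycles define a $W$-equivariant map on the zero weight space. He also suggested a link with [AHR]. Baumann, Kamnitzer and Knutson [BKK] proved the conjecture using Duistermaat–Heckman measures.
- The realization of Springer representations by equivariant multiplicities, which inspires Lemma 7, is due to Joseph [Jo] and Hotta [Ho].

### 1.3. What is new

The proof of Theorem A given here is new. It uses no result of [AHR], and none of the Levi, rank-one or 2-categorical arguments just listed. Apart from general sheaf theory, its inputs are the basic facts about the Satake equivalence stated in §2.1 and the finiteness of $\pi$. Both are already needed to formulate the theorem.

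The main step is the following result. It holds for all $M$, small or not, and I know no earlier version with general coefficients.

**Theorem B.** *For $M\in\mathcal P$, let $E_0(M)$ be the $T/Z(G)$-equivariant stalk of $M$ at $t^0$, with the roots inverted. There is a natural injective map $\kappa:F_0(M)\to E_0(M)$. It intertwines the action of $W$ coming from $\check G$ with the action of $W$ coming from $N_G(T)\subset G$.*

The reason is simple. After localization, an element $w$ of the Weyl group of $G$ acts by a tensor automorphism of the fibre functor, so it is a point of $\check G$. It permutes the weight spaces as $w$ does, so it represents $w$ in the Weyl group of $\check G$.

On the Springer side, the corresponding statement reduces to the fact that the product of the positive roots transforms by $\varepsilon$.

## 2. Preliminaries

For a locally closed inclusion $i:Z\hookrightarrow X$, write $H_Z^\bullet(\mathcal F)=H^\bullet(Z,i^!\mathcal F)$. All our sheaves have finite-dimensional support. Subsets of ind-varieties are tacitly intersected with that support.

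### 2.1. The Satake equivalence

Put $S_\lambda=U(\mathbb C((t)))\,t^\lambda$. Put $d(\lambda)=\sum_\alpha\langle\alpha,\lambda\rangle$, where $\alpha$ runs over the weights of $\mathfrak g/\mathfrak b$. Fix a cocharacter $\gamma$ of $T$ that pairs positively with the weights of $\mathfrak n$.

We use the following four facts from [MV]. Our $S_\lambda$ is their $T_\lambda$ for the opposite Borel subgroup.

**(S1)** [MV, §3] The sets $S_\lambda$ partition $\mathrm{Gr}$, and $x\in S_\lambda$ if and only if $\lim_{s\to0}\gamma(s)x=t^\lambda$. The boundary $\overline{S_\lambda}\smallsetminus S_\lambda$ is a union of sets $S_\nu$ with $d(\nu)\ge d(\lambda)+2$.

**(S2)** [MV, Theorems 3.5 and 3.6] For $M\in\mathcal P$, we have $H^k_{S_\lambda}(M)=0$ unless $k=d(\lambda)$. The weight decomposition $F=\bigoplus_\lambda F_\lambda$ is given by the maps
$$F_\lambda(M)=H^{d(\lambda)}_{S_\lambda}(M)\xleftarrow{\ \sim\ }H^{d(\lambda)}_{\overline{S_\lambda}}(M)\longrightarrow F(M).$$

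**(S3)** [MV, §5 and Lemma 6.1] Let $p:\mathcal G\to\mathbb C^2$ be the Beilinson–Drinfeld Grassmannian. It is ind-projective over $\mathbb C^2$, and $G$ acts on it fibrewise. Fix a fibre $\mathcal G_0=\mathrm{Gr}$ over a point of the diagonal, and a fibre $\mathcal G_1=\mathrm{Gr}\times\mathrm{Gr}$ over a point off it.

For $M,M'\in\mathcal P$, let $\mathcal K[2]$ be the intermediate extension of ${}^pH^0(M\boxtimes M')\boxtimes\Bbbk[2]$ from the part of $\mathcal G$ off the diagonal. Then $\mathcal K|_{\mathcal G_0}$ is the convolution $M\star M'$, and $p_*\mathcal K$ has constant cohomology sheaves. The tensor structure $v\otimes v'\mapsto v*v'$ of $F$ is the composite
$$F(M)\otimes F(M')\to H^\bullet(\mathcal G_1,\mathcal K)\xleftarrow{\ \sim\ }H^\bullet(\mathcal G,\mathcal K)\xrightarrow{\ \sim\ }H^\bullet(\mathcal G_0,\mathcal K)=F(M\star M').\tag{1}$$
The first map is the cross product followed by the truncation $M\boxtimes M'\to{}^pH^0(M\boxtimes M')$. The other two are restrictions.

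**(S4)** [MV, §§11–12] The group scheme $\check G$ is $\operatorname{Aut}^\otimes(F)$. That is, for a commutative $\Bbbk$-algebra $Q$, the group $\check G(Q)$ consists of the $Q$-linear natural automorphisms of $Q\otimes F$ that respect $*$ and the unit. It is split reductive. The weight decomposition defines a maximal torus $\check T$, with character lattice $\Lambda$ and Weyl group $W$.

As in any split reductive group scheme, $\check T$ is its own centralizer, and each $w\in W$ has a representative $\dot w\in\check G(\Bbbk)$ [SGA3, Exposés XIX and XXII]. We have $\dot wF_\lambda=F_{w\lambda}$, and by definition $wv=\dot wv$ for $v\in F_0(M)$.

### 2.2. Equivariant cohomology

The centre $Z(G)$ acts trivially on all our spaces. Objects of $\mathcal P$ are equivariant for $G_{\rm ad}=G/Z(G)$. Indeed, each component of $\mathrm{Gr}$ is identified with a component of the affine Grassmannian of $G_{\rm ad}$, with the same orbits, and a perverse sheaf constructible along these orbits is equivariant [MV, Proposition 2.1]. Hence $\mathcal K$ and $\Psi M$ are $G_{\rm ad}$-equivariant. So are $\mathrm{Spr}$ and $\mu'_*\Bbbk$.

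Since $G_{\rm ad}$ is connected, equivariant perverse sheaves and all morphisms between them lift canonically to the equivariant derived category [Ac, Chapter 6].

Put $A=T/Z(G)$ and
$$R=H_A^\bullet(\mathrm{pt},\Bbbk),\qquad Q=R[\alpha^{-1}:\alpha\text{ a root}].$$
The ring $R$ is the polynomial ring over $\Bbbk$ on the simple roots, and every root is $W$-conjugate to a simple root. Therefore
$$V\longrightarrow R\otimes V\longrightarrow Q\otimes V\quad\text{are injective for every $\Bbbk$-module }V.\tag{2}$$
This is the reason for using $A$ instead of $T$.

If a complex $\mathcal F$ on $X$ is equivariant for $N_G(T)/Z(G)$, then $W$ acts on $H_A^\bullet(X,\mathcal F)$. We denote this *geometric action* by $L_w$. It is semilinear over $R$, so it extends to $Q\otimes_RH_A^\bullet(X,\mathcal F)$. It commutes with cross products, and with all restrictions and morphisms that are equivariant for $N_G(T)/Z(G)$.

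The spectral sequence $R^i\otimes H^j(X,\mathcal F)\Rightarrow H_A^{i+j}(X,\mathcal F)$ gives three standard facts. They apply also to cohomology with supports.

- **(E1)** If $H^j=0$ for $j<k$, then $H_A^k\to H^k$ is bijective.
- **(E2)** A graded $\Bbbk$-linear section of $H_A^\bullet\to H^\bullet$ induces an isomorphism $R\otimes H^\bullet\to H_A^\bullet$.
- **(E3)** An equivariant restriction map that is bijective on $H^\bullet$ is bijective on $H_A^\bullet$.

We need the classical localization theorem in a form where only the roots are inverted. The usual proof gives this.

**Lemma 1.** *Let $X$ be an $A$-stable locally closed subvariety of $\mathrm{Gr}$, $\mathcal G$ or $G/B$, and let $\mathcal F$ be an $A$-equivariant complex on $X$. Then both maps*
$$H^\bullet_{A,X^A}(\mathcal F)\longrightarrow H_A^\bullet(X,\mathcal F)\longrightarrow H_A^\bullet(X^A,\mathcal F)$$
*become bijective after applying $Q\otimes_R-$.*

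*Proof.* First, the stabilizer of a non-fixed point lies in the kernel of a root. For $\mathrm{Gr}$, the map $x\mapsto t^\lambda\exp(x)\,t^0$ is an equivariant bijection $t^{-1}\mathfrak n[t^{-1}]\to S_\lambda$, and its source is a sum of root spaces. For $G/B$, use the Bruhat cells in the same way. The claim for $\mathcal G$ follows fibre by fibre.

Let $j:Y=X\smallsetminus X^A\hookrightarrow X$. The two maps fit into long exact sequences with third terms $H_A^\bullet(X,j_*j^*\mathcal F)$ and $H_A^\bullet(X,j_!j^*\mathcal F)$. On both of these, $R$ acts through $H_A^\bullet(Y,\Bbbk)$. So it suffices to show that some product of roots vanishes in that ring.

Embed $X$ equivariantly in a projective space whose coordinates are $T$-eigenvectors. Given $y\in Y$, let $x_0,\dots,x_k$ be the coordinates that are nonzero at $y$, and let $\chi_0,\dots,\chi_k$ be their weights. The stabilizer of $y$ is the common kernel of the characters $\chi_i-\chi_0$. By the first paragraph, some root $\alpha$ is an integer combination of these characters.

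The corresponding monomial in the $x_i/x_0$ is a nowhere vanishing function of weight $\alpha$ on a stable Zariski open neighbourhood of $y$. It trivializes the equivariant line bundle attached to $\alpha$, so the class $\alpha$ vanishes on that neighbourhood. Finitely many such neighbourhoods cover $Y$. The product of the corresponding roots vanishes on $Y$. ∎

## 3. Proof of Theorem B

For $M\in\mathcal P$, put
$$E(M)=Q\otimes_RH_A^\bullet(\mathrm{Gr},M),\qquad E_\lambda(M)=Q\otimes_RH_A^\bullet(\{t^\lambda\},M).$$
By Lemma 1, restriction identifies $E(M)$ with $\bigoplus_\lambda E_\lambda(M)$. Clearly $L_wE_\lambda=E_{w\lambda}$.

By (S2), (E1) and (E2), we have $H^\bullet_{A,S_\lambda}(M)=R\otimes F_\lambda(M)$. Forgetting supports and restricting to $t^\lambda$ gives a natural $Q$-linear map $Q\otimes F_\lambda(M)\to E_\lambda(M)$. Let
$$\kappa:Q\otimes F(M)\longrightarrow E(M)$$
be the direct sum of these maps.

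**Lemma 2.** *The map $\kappa$ is bijective.*

*Proof.* Consider
$$H^\bullet_{A,\{t^\lambda\}}(M)\longrightarrow H^\bullet_{A,S_\lambda}(M)\longrightarrow H_A^\bullet(\{t^\lambda\},M).$$
After localization, the first map is bijective by Lemma 1 for the $!$-restriction of $M$ to $S_\lambda$. The composite is bijective by Lemma 1 for $M$ on its support, since the fixed points are isolated. Hence the second map is bijective. ∎

By (E3), formula (1) also defines a graded $R$-bilinear product on $A$-equivariant cohomology, which lifts the product on $F$. Localizing, we obtain a product
$$*:E(M)\otimes_QE(M')\to E(M\star M').$$

**Lemma 3.** *We have $L_w(x*x')=L_wx*L_wx'$ and $E_\lambda*E_{\lambda'}\subset E_{\lambda+\lambda'}$.*

*Proof.* The first claim holds because each map in (1) commutes with $L_w$.

The $A$-fixed points of $\mathcal G$ are the values of the sections
$$(a,a')\mapsto(t-a)^\lambda(t-a')^{\lambda'}$$
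of $p$. Such a section meets $\mathcal G_1$ in $(t^\lambda,t^{\lambda'})$, and it meets $\mathcal G_0$ in $t^{\lambda+\lambda'}$. Sections with different sums $\lambda+\lambda'$ are disjoint. Finitely many sections cover the fixed locus in the support of $\mathcal K$, so this locus is a disjoint union of closed pieces indexed by the sum.

By Lemma 1, the localized cohomology of $\mathcal K$ on each of $\mathcal G_1$, $\mathcal G$ and $\mathcal G_0$ is therefore $\Lambda$-graded. The two restriction isomorphisms preserve these gradings. The cross product of $x\in E_\lambda$ and $x'\in E_{\lambda'}$ vanishes at every fixed point of $\mathcal G_1$ other than $(t^\lambda,t^{\lambda'})$. So it has degree $\lambda+\lambda'$, and then so does $x*x'$. ∎

**Lemma 4.** *We have $\kappa(v*v')=\kappa(v)*\kappa(v')$.*

*Proof.* We show that $\kappa(v)$ is the leading term of an equivariant lift of $v$, and then compare leading terms. Put
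$$E_{[k]}=\bigoplus_{d(\lambda)=k}E_\lambda,\qquad E_{>k}=\bigoplus_{d(\lambda)>k}E_\lambda,\qquad F^k=\bigoplus_{d(\lambda)=k}F_\lambda=H^k(\mathrm{Gr},-).$$

By (S1) and (S2), $H^j_{\overline{S_\lambda}}(M)=0$ for $j<d(\lambda)$. By (E1), each $v\in F_\lambda(M)$ therefore lifts uniquely to $H^{d(\lambda)}_{A,\overline{S_\lambda}}(M)$. Let $\tilde v\in H_A^{d(\lambda)}(\mathrm{Gr},M)$ be the image of this lift. By (E2), the map $v\mapsto\tilde v$ extends to a graded isomorphism
$$R\otimes F(M)\xrightarrow{\ \sim\ }H_A^\bullet(\mathrm{Gr},M),\qquad y\mapsto\tilde y.$$
The class $\tilde v$ restricts to $\kappa(v)$ at $t^\lambda$, and to zero at fixed points outside $\overline{S_\lambda}$. So (S1) gives, in $E(M)$,
$$\tilde y\in\kappa(y)+E_{>k}\quad\text{and}\quad\kappa(y)\in E_{[k]}\qquad\text{for }y\in R\otimes F^k(M).\tag{3}$$

Now let $v\in F_\lambda(M)$ and $v'\in F_{\lambda'}(M')$, and put $m=d(\lambda)+d(\lambda')$. By (3) and Lemma 3,
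$$\tilde v*\tilde v'\in\kappa(v)*\kappa(v')+E_{>m}\quad\text{and}\quad\kappa(v)*\kappa(v')\in E_{[m]}.\tag{4}$$
The class $\tilde v*\tilde v'$ has cohomological degree $m$, so we can write
$$\tilde v*\tilde v'=\sum_{k\le m}\tilde y_k,\qquad y_k\in R^{m-k}\otimes F^k(M\star M').$$
Forgetting equivariance shows that $y_m=v*v'$.

Suppose that $y_k\neq0$ for some $k<m$, and take the least such $k$. By (3), the component of $\tilde v*\tilde v'$ in $E_{[k]}$ is $\kappa(y_k)$. This is nonzero by (2) and Lemma 2, which contradicts (4).

Hence $\tilde v*\tilde v'=\widetilde{v*v'}$. Taking components in $E_{[m]}$ proves the lemma. ∎

*Proof of Theorem B.* The restriction of $\kappa$ to $F_0(M)$ is injective by (2) and Lemma 2. For $w\in W$, define
$$g_w=\kappa^{-1}\circ L_w\circ\kappa\circ(w^{-1}\otimes\mathrm{id}):\ Q\otimes F\longrightarrow Q\otimes F.$$
This is a $Q$-linear natural automorphism. It respects $*$ by Lemmas 3 and 4. It is the identity on the unit object, which is the skyscraper sheaf at $t^0$. So $g_w\in\check G(Q)$ by (S4).

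The element $g_w$ maps $Q\otimes F_\lambda$ to $Q\otimes F_{w\lambda}$. Hence $\dot w^{-1}g_w$ preserves every weight space of every representation. It therefore centralizes the group scheme $\check T_Q$, and so it lies in $\check T(Q)$. In particular it acts trivially on $Q\otimes F_0$. Thus $g_wv=\dot wv$ for $v\in F_0(M)$, that is,
$$L_w\,\kappa(v)=\kappa(wv).\tag{5}$$
This proves Theorem B. ∎

## 4. The Springer side

Let $q:\widetilde{\mathcal N}\to G/B$ be the projection, and let $o\in G/B$ be the base point. Apply $\mu_!q^*$ to the Gysin morphism $\Bbbk_{\{o\}}\to\Bbbk_{G/B}[2n]$. This gives an $A$-equivariant morphism
$$\tau:\Bbbk_{\mathfrak n}\longrightarrow\mathrm{Spr}.$$
We may regard $\tau$ as a class in $H^0_{A,\mathfrak n}(\mathrm{Spr})$. Forgetting supports gives
$$\xi\in H_A^0(\mathcal N,\mathrm{Spr})=H_A^{2n}(G/B),$$
which by construction is the equivariant class of the point $o$.

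**Lemma 5.** *Let $P$ be a $G$-equivariant perverse sheaf on $\mathcal N$ with $H^k_{\mathfrak n}(P)=0$ for $k\neq0$. Then $f\mapsto f\circ\tau$ is an isomorphism $\operatorname{Hom}(\mathrm{Spr},P)\to H^0_{\mathfrak n}(P)$.*

*Proof.* Put $C=q_*\mu^!P[-2n]$. By $G$-equivariance, its cohomology sheaves are locally constant on $G/B$. Adjunction and the Thom isomorphism give
$$\operatorname{Hom}(\mathrm{Spr},P[k])=H^k(G/B,C),\qquad H^k_{\mathfrak n}(P)=H^{k+2n}_{\{o\}}(C)=\mathcal H^k(C)_o.$$
Under these identifications, composition with $\tau$ is restriction to the stalk at $o$. The hypothesis says that $C$ is a local system in degree $0$. Since $G/B$ is connected and simply connected, restriction to the stalk is bijective. ∎

The next lemma will supply the hypothesis of Lemma 5.

**Lemma 6.** *We have $\pi^{-1}(\mathfrak n)=S_0\cap\mathrm{Gr}^{\rm sm}$.*

*Proof.* Note that $\mathfrak n=\{y\in\mathfrak g:\lim_{s\to0}\gamma(s)y=0\}$.

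Let $x\in S_0\cap\mathrm{Gr}^{\rm sm}$. Then $\gamma(s)x\to t^0$. Since $\mathcal M$ is open and $T$-stable, $x\in\mathcal M$. Moreover $\gamma(s)\pi(x)\to\pi(t^0)=0$, so $\pi(x)\in\mathfrak n$.

Conversely, let $x\in\mathcal M\cap S_\lambda$ with $\pi(x)\in\mathfrak n$. Since $\pi$ is proper and $\gamma(s)\pi(x)$ converges, the limit $t^\lambda$ of $\gamma(s)x$ lies in $\mathcal M$. Hence $\lambda=0$. ∎

The geometric action $L_w$ and the Springer action $\sigma_w$ both act on $H_A^\bullet(\mathcal N,\mathrm{Spr})$. We compare them on the single class $\xi$.

**Lemma 7.** *We have $\sigma_w^{-1}\xi=\varepsilon(w)\,L_w\xi$.*

*Proof.* For $z\in H_A^\bullet(G/B)$ and $u\in W$, let $z_u\in R$ be the restriction of $z$ to $uB$. The $R$-module $H_A^\bullet(G/B)$ is free. So by (2) and Lemma 1, $z$ is determined by the $z_u$.

In these coordinates the two actions are given by the well-known formulas
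$$(L_wz)_u=w(z_{w^{-1}u}),\qquad(\sigma_wz)_u=z_{uw}.$$
The first is immediate. For the second, restriction from $\widetilde{\mathfrak g}$ to $\widetilde{\mathcal N}$ is an isomorphism on $H_A^\bullet$, because both are vector bundles over $G/B$. It commutes with $\sigma_w$ by the definition of $\sigma_w$. So we may compute in $H_A^\bullet(\mathfrak g,\mu'_*\Bbbk)$ and restrict to a regular element $h\in\mathfrak t$. The fibre of $\mu'$ over $h$ consists of the fixed points $(uB,h)$. The deck transformation $w$ sends $(uB,h)$ to $(uw^{-1}B,h)$, which gives the formula.

Now $\xi_u=0$ for $u\ne1$, and $\xi_1=e$ is the product of the weights of $\mathfrak g/\mathfrak b$. So $\sigma_w^{-1}\xi$ and $L_w\xi$ both vanish at every $u\neq w$. At $u=w$ their values are $e$ and $w(e)=\varepsilon(w)e$. ∎

## 5. Proof of Theorem A

Let $M\in\mathcal P$ be supported on $\mathrm{Gr}^{\rm sm}$.

**The isomorphism.** By Lemma 6,
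$$H^k_{\mathfrak n}(\Psi M)=H^k_{\pi^{-1}(\mathfrak n)}(M|_{\mathcal M})=H^k_{S_0}(M).$$
By (S2), this is $F_0(M)$ for $k=0$ and is zero otherwise. Lemma 5 therefore gives an isomorphism of $\Bbbk$-modules, natural in $M$:
$$\beta:\operatorname{Hom}(\mathrm{Spr},\Psi M)\xrightarrow{\ \sim\ }F_0(M),\qquad\beta(f)=f\circ\tau.$$

**Equivariance.** Let
$$r:H_A^\bullet(\mathcal N,\Psi M)=H_A^\bullet(\mathcal M,M)\longrightarrow E_0(M)$$
be restriction to $t^0$. Since $f$ and $\tau$ are equivariant morphisms, their composite is the equivariant lift of $\beta(f)$. Forgetting its supports gives $f(\xi)$. So the definition of $\kappa$ gives
$$\kappa(\beta(f))=r(f(\xi)).$$
Both $r$ and $f$ commute with $L_w$. By Lemma 7 and (5),
$$\kappa(\beta(wf))=r\bigl(f(\sigma_w^{-1}\xi)\bigr)=\varepsilon(w)\,L_w\,r(f(\xi))=\varepsilon(w)\,\kappa\bigl(w\,\beta(f)\bigr).$$
Since $\kappa$ is injective on $F_0(M)$, we obtain $\beta(wf)=\varepsilon(w)\,w\,\beta(f)$. So $\beta$ is an isomorphism of $\Bbbk W$-modules onto $F_0(M)\otimes\varepsilon$.

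**Canonicity.** Regard $G/B$ as the variety of Borel subgroups. Then $\mathrm{Spr}$, $\Psi$, $F$ and $\check G$ involve no choices.

Any other pair $T'\subset B'$ is conjugate to $T\subset B$ by some $g\in G$. Conjugation by $g$ identifies the two coweight lattices and the two Weyl groups, independently of the choice of $g$. Translation by $g$ carries $S_\lambda$, $\mathfrak n$, $\tau$ and $\sigma_w$ to their counterparts for $T'\subset B'$.

Since $G$ is connected, $g$ acts trivially on $F(M)$, on $\operatorname{End}(\mathrm{Spr})$ and on $\operatorname{Hom}(\mathrm{Spr},\Psi M)$. Hence the submodules $F_\lambda(M)\subset F(M)$, the torus $\check T$, both $W$-actions and the map $\beta$ are the same for the two choices. ∎
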